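\documentclass{iopart}

\usepackage{iopams}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\Hor}{{\cal H}}
\newcommand{\pair}[2]{({\rm #1}-{\rm #2})}
\begin{document}

\title{STEP and cancellation-free limits on light scalar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A null test of the Equivalence Principle bounds the product of a scalar coupling and the scalar charge of the attractor. The limits on couplings quoted for MICROSCOPE, and forecast for the Satellite Test of the Equivalence Principle (STEP), therefore assume that the Earth's charge is not reduced by cancellations. We remove this assumption for any number of long-range scalar fields. The method combines the positivity of scalar exchange with the fact that the flattened Earth acts as two attractors of different composition. With the usual nuclear charges and core--mantle model, nine published measurements bound all three composition-dependent couplings at once. In the standard two-charge approximation they give $|d_{\hat m}-d_g|<5.3\times10^{-4}$ and $|d_e|<5.8\times10^{-3}$. A null result from STEP would lower these numbers to $1.9\times10^{-5}$ and $1.0\times10^{-4}$ with no change of hardware, provided its design accuracy holds at two further signal frequencies. We also identify one direction in the general coupling space that this method leaves to laboratory attractors.
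\end{abstract}

\maketitle

\section{Introduction}

STEP is designed to test the weak Equivalence Principle (EP) to one part in $10^{18}$. Overduin, Everitt, Worden and Mester \cite{step} argue that a null result would drive any coupling between standard-model fields and new light scalars to an unnaturally small value. Their argument uses one field and one dominant coupling. When several couplings are present, their contributions to the scalar charge of the Earth can cancel. A measurement toward the Earth as a whole then gives no limit on them, however precise it is. The same is true of MICROSCOPE \cite{mic}, the most sensitive test performed so far.

Here we derive limits that hold for any number of fields and any cancellation among their couplings. They come from comparing attractors as well as test masses. When the difference between the test masses imitates the difference between two attractors, the measured quantity is a sum of squares, in which nothing can cancel. The Sun supplies one extra attractor. The Earth's core supplies another, because its share of the Earth's quadrupole moment is much smaller than its share of the mass.

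The composition dependence of free fall is governed by three couplings, defined in section~2: $\bd_1$ for the light-quark mass relative to the QCD scale, $\bd_2$ for electromagnetism and $\bd_3$ for isospin. Each is a vector with one component per field. We show that published data imply
\begin{equation}
|\bd_1|<0.026,\qquad |\bd_2|<0.035,\qquad |\bd_3|<0.55 .
\label{R1}
\end{equation}
Most analyses use the two-charge model, $\bd_3=0$. There we find
\begin{eqnarray}
|\bd_1|<5.3\times10^{-4},\quad |\bd_2|<5.8\times10^{-3}\quad\mbox{(published data),}\label{R2}\\
|\bd_1|<1.9\times10^{-5},\quad |\bd_2|<1.0\times10^{-4}\quad\mbox{(STEP null result).}\label{R3}
\end{eqnarray}
With a fourth test material, STEP would bound two of the three independent combinations at nearly the level of (\ref{R3}) whatever the value of $\bd_3$.

The advance lies in what a null result proves; we do not improve the instrumental sensitivity of $10^{-18}$. These limits are numerically weaker than those for one coupling at a time, which remain valid in their own setting. They apply in a setting where the usual analyses give no finite limit. Equation~(\ref{R3}) is a forecast and depends on an assumption about the instrument, stated in section~4.

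\section{Theoretical motivation}

Consider $N$ canonically normalized scalar fields, linearly coupled and unscreened, with ranges much longer than an astronomical unit. The interaction energy of two bodies is \cite{def}
\begin{equation}
V=-\frac{Gm_Am_B}{r}\,(1+\ba_A\cdot\ba_B),\qquad \ba_A\in\mathbb{R}^N ,
\end{equation}
with the Euclidean scalar product. As usual we work to leading order in $\ba_A\cdot\ba_B$. Each field has the five couplings $d_g$, $d_e$, $d_{\hat m}$, $d_{\delta m}$ and $d_{m_e}$ of Damour and Donoghue \cite{dd}. Setting their factor $F_A$ to unity, as they suggest, their result for an atom of mass number $A$ and atomic number $Z$ takes the form
\begin{equation}
\ba=\ba_0+Q_1\bd_1+Q_2\bd_2+Q_3\bd_3 .
\label{alpha}
\end{equation}
Here $\ba_0$ is the same for all materials, $\bd_1=\bd_{\hat m}-\bd_g$, $\bd_2=\bd_e$, $\bd_3=(\bd_{\delta m}-\bd_g)-0.162\,(\bd_{m_e}-\bd_g)$, and
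\begin{eqnarray}
Q_1=0.093-\frac{0.036}{A^{1/3}}-0.020\,\frac{(A-2Z)^2}{A^2}-1.4\times10^{-4}\,\frac{Z(Z-1)}{A^{4/3}},\nonumber\\
Q_2=\left[-1.4+8.2\,\frac{Z}{A}+7.7\,\frac{Z(Z-1)}{A^{4/3}}\right]\times10^{-4},\label{charges}\\
Q_3=1.7\times10^{-3}\,\frac{A-2Z}{A}.\nonumber
\end{eqnarray}
The electron charge $5.5\times10^{-4}Z/A$ equals a constant minus $0.162\,Q_3$, so it has been absorbed into $\ba_0$ and $\bd_3$. For hydrogen we omit the binding terms, leaving $Q_1=0.048$. Mixtures are averaged by mass, and alloys are represented by their main element. Table~\ref{tab-charges} lists the values we need.

\begin{table}[t]
\caption{\label{tab-charges}Charges in units of $10^{-3}$. The Sun is 70\% hydrogen and 30\% helium. The Earth is 32.5\% iron and its horizontal source $\Hor$ (section~3) is 54.5\% iron, the remainder being SiO$_2$. Digits beyond the accuracy of (\ref{charges}) are kept so that the algebra can be checked.}
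\begin{indented}
\item[]\begin{tabular}{lrrrrr}
\br
 & $A$ & $Z$ & $Q_1$ & $Q_2$ & $Q_3$\\
\mr
Be & 9 & 4 & 75.356 & 0.7180 & 0.1889\\
Al & 27 & 13 & 80.703 & 1.7378 & 0.0630\\
Si & 28.1 & 14 & 80.860 & 1.9090 & 0.0060\\
Ti & 47.9 & 22 & 82.583 & 2.2816 & 0.1384\\
Fe & 56 & 26 & 83.064 & 2.5768 & 0.1214\\
Cu & 63.6 & 29 & 83.378 & 2.6967 & 0.1497\\
$^{85}$Rb & 85 & 37 & 83.978 & 2.9613 & 0.2200\\
$^{87}$Rb & 87 & 37 & 83.945 & 2.8693 & 0.2540\\
Nb & 93 & 41 & 84.229 & 3.2185 & 0.2011\\
Pt & 195.1 & 78 & 85.247 & 4.2748 & 0.3407\\
Pb & 207.2 & 82 & 85.288 & 4.3558 & 0.3544\\
U & 238 & 92 & 85.367 & 4.5477 & 0.3857\\
\mr
SiO$_2$ & & & 79.614 & 1.6058 & 0.0028\\
Sun, $\odot$ & & & 54.683 & 0.6298 & $-1.1900$\\
Earth, $\oplus$ & & & 80.735 & 1.9213 & 0.0414\\
$\Hor$ & & & 81.494 & 2.1350 & 0.0675\\
\br
\end{tabular}
\end{indented}
\end{table}

We identify each material with its point $(Q_1,Q_2,Q_3)$, and call a difference of points, such as ${\rm Pt}-{\rm Ti}$, a \emph{contrast}. For any vector $x$ in this space and any attractor $S$, define
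\begin{equation}
\ba[x]=\sum_i x_i\bd_i,\qquad \eta_S(x)=\ba_S\cdot\ba[x].
\end{equation}
Then $\eta_S(A-B)$ is the E\"otv\"os parameter of materials $A$ and $B$ falling toward $S$. Since $\eta_S$ is linear, measurements on a few pairs bound it on every combination of their contrasts.

Earlier work constrains the products $\ba_S\cdot\bd_i$. Dent \cite{dent} fitted three such products simultaneously, taking them to be the same for the Earth and the Sun. The dilaton analyses of the E\"ot-Wash and MICROSCOPE data \cite{wag,ber} bound two products, and limits on a coupling itself are obtained by setting the others to zero. Recent studies keep this form \cite{ali,mel}. Banerjee \emph{et al} \cite{ban} discuss a related weakness, namely coupling directions for which the leading test pairs have no charge difference.

The closest precedent for our approach is the E\"ot-Wash prescription of using two test pairs and two attractors to exclude accidental cancellations \cite{ade,wag}. It was applied there to a single vector field coupled to a combination of proton and neutron number. Test bodies that imitate the Earth's core and mantle were introduced by Bae\ss ler \emph{et al} \cite{bae} in order to interpret lunar laser ranging. We have not found earlier limits on the $\bd_i$ themselves that allow arbitrary cancellations, even for $N=1$.

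Two observations govern what is possible. First, better test masses cannot make up for too few attractors. Suppose that all the attractors $S$ lie in a plane $\nu\cdot S=k$ of charge space. Take one field with
\begin{equation}
(d_1,d_2,d_3)=\lambda\nu,\qquad \alpha_0=-\lambda k .
\label{blind}
\end{equation}
Every attractor is then neutral, and every E\"otv\"os parameter vanishes for all $\lambda$. Bounding three couplings therefore needs at least four attractors. By the same argument the two-charge model needs three, and with a single attractor the $\bd_i$ are entirely free.

Second, enough attractors do give limits, and the limits do not depend on $N$. By (\ref{alpha}), the difference between two attractors eliminates $\ba_0$:
\begin{equation}
\eta_S(x)-\eta_{S'}(x)=\ba[S-S']\cdot\ba[x].
\label{key}
\end{equation}
For $x=S-S'$ the right-hand side is $|\ba[x]|^2$, a sum of squares over the fields.

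The test pairs need to reproduce $S-S'$ only up to contrasts that have already been bounded. Suppose that
\[
x=y+\sum_l b_lx_l,\qquad |\ba[x]\cdot\ba[y]|\le E,\qquad \sum_l|b_l|\,|\ba[x_l]|\le B .
\]
Apply $\ba[\,\cdot\,]$ to the first relation and take the scalar product with $\ba[x]$. The Cauchy--Schwarz inequality gives $|\ba[x]|^2\le E+B\,|\ba[x]|$, and hence
\begin{equation}
|\ba[x]|\le \frac{B}{2}+\sqrt{E+\frac{B^2}{4}} .
\label{ladder}
\end{equation}
Contrasts can thus be bounded one after another. The first needs three test pairs, the second two and the last only one. The existing measurements happen to fit this pattern.

\section{Science concept and present limits}

As in \cite{dd,ber}, we model the Earth as an iron core of mass fraction $f=0.325$ inside a silica mantle, and we write $c={\rm Fe}-{\rm SiO_2}$. Unlike those authors, we keep the flattening, to first order.

The Earth's quadrupole coefficient is $J_2=1.083\times10^{-3}$. The core has an equatorial moment of inertia of $9.1\times10^{36}$~kg~m$^2$, and nutation data give it a dynamical ellipticity of $2.65\times10^{-3}$ \cite{mat}. Dividing their product by $MR^2=2.43\times10^{38}$~kg~m$^2$ gives the core's contribution to $J_2$, which is $J_{\rm c}=0.99\times10^{-4}$. The scalar monopole of the Earth is $\ba_\oplus=f\ba_{\rm Fe}+(1-f)\ba_{\rm SiO_2}$. Its scalar quadrupole is
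\begin{equation}
J_{\rm c}\,\ba_{\rm Fe}+(J_2-J_{\rm c})\,\ba_{\rm SiO_2}=J_2\,\ba_\oplus-j\,\ba[c],
\label{quad}
\end{equation}
where $j=fJ_2-J_{\rm c}=2.52\times10^{-4}$. This quadrupole survives when $\ba_\oplus=0$.

The effect is large for a torsion balance, which senses only the horizontal field. At latitude $\varphi$ the plumb line is tilted from the radial direction by $\epsilon\sin2\varphi$, where $\epsilon=1/298.26$ is the Earth's flattening. A concentric component with mass fraction $\mu$ and quadrupole coefficient $J$ therefore produces a northward acceleration $g\sin2\varphi\,(\mu\epsilon-3J/2)$. For the whole Earth at Seattle this is 0.0169~m~s$^{-2}$, in agreement with the value 0.0168~m~s$^{-2}$ of \cite{wag}. The fraction due to the core is
\begin{equation}
\frac{f\epsilon-3J_{\rm c}/2}{\epsilon-3J_2/2}=f+\kappa,\qquad \kappa=\frac{3j/2}{\epsilon-3J_2/2}=0.22 .
\label{kappa}
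\end{equation}
The effective attractor of a torsion balance is thus $\Hor=\oplus+\kappa c$. Layered Earth models have long been part of the E\"ot-Wash source calculations \cite{ade,su,wag}, and (\ref{kappa}) is a simple long-range version of such a calculation. For vertical free fall and for MICROSCOPE the corresponding shift is at most $3j$, which is negligible beside $\kappa$. Horizontal and vertical tests therefore have different attractors.

Table~\ref{tab-data} lists nine measurements on four attractors. For each we take $|\eta|$ to be at most the absolute central value plus two standard deviations. Our limits hold whenever these nine inequalities do; we do not assign them a joint confidence level.

\begin{table}[t]
\caption{\label{tab-data}Input data, with statistical and systematic errors combined in quadrature. The Pt--Al error is the one rederived in \cite{dent}. The last row is the differential acceleration $(1.0\pm2.8)\times10^{-13}$~cm~s$^{-2}$ divided by the attractor's field, $9.2\times10^{-5}$~cm~s$^{-2}$.}
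\begin{indented}
\item[]\begin{tabular}{lllll}
\br
Attractor & Pair & Measured $\eta$ & Bound on $|\eta|$ & Ref.\\
\mr
$\Hor$ & Be, Ti & $(0.3\pm1.8)\times10^{-13}$ & $3.9\times10^{-13}$ & \cite{wag}\\
$\Hor$ & Be, Al & $(-0.7\pm1.3)\times10^{-13}$ & $3.3\times10^{-13}$ & \cite{wag}\\
$\Hor$ & Be, Cu & $(-1.9\pm2.5)\times10^{-12}$ & $6.9\times10^{-12}$ & \cite{su}\\
$\odot$ & Be, Ti & $(-3.1\pm4.7)\times10^{-13}$ & $1.25\times10^{-12}$ & \cite{wag}\\
$\odot$ & Be, Al & $(-5.2\pm4.0)\times10^{-13}$ & $1.32\times10^{-12}$ & \cite{wag}\\
$\odot$ & Pt, Al & $(-0.3\pm0.4)\times10^{-12}$ & $1.1\times10^{-12}$ & \cite{bra}\\
$\oplus$ & Ti, Pt & $(-1.5\pm2.75)\times10^{-15}$ & $7.0\times10^{-15}$ & \cite{mic}\\
$\oplus$ & $^{85}$Rb, $^{87}$Rb & $(1.6\pm3.85)\times10^{-12}$ & $9.3\times10^{-12}$ & \cite{ase}\\
U & Cu, Pb & $(1.1\pm3.0)\times10^{-9}$ & $7.2\times10^{-9}$ & \cite{smi}\\
\br
\end{tabular}
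\end{indented}
\end{table}

We derive (\ref{R1}) in three steps. Each identity below is an expansion in a basis of charge space, quoted with rounded coefficients, and can be checked against table~\ref{tab-charges}.

The first contrast is $s=\Hor-\odot$. In terms of the pairs measured toward $\Hor$, and then of those measured toward the Sun,
\begin{eqnarray*}
s&=&53.41\pair{Ti}{Be}-22.03\pair{Al}{Be}-30.09\pair{Cu}{Be}\\
 &=&35.30\pair{Ti}{Be}-37.54\pair{Al}{Be}-6.07\pair{Pt}{Al}.
\end{eqnarray*}
Table~\ref{tab-data} gives $|\eta_\Hor(s)|\le2.36\times10^{-10}$ and $|\eta_\odot(s)|\le1.01\times10^{-10}$. By (\ref{key}), their sum bounds $|\ba[s]|^2$, so
\begin{equation}
|\ba[s]|<1.9\times10^{-5}.
\label{s}
\end{equation}

The second contrast is $c$. We have $c=y+0.0938\,s$, where
\begin{eqnarray*}
y&=&0.327\pair{Pt}{Ti}-1.926\,({}^{87}{\rm Rb}-{}^{85}{\rm Rb})\\
 &=&-3.361\pair{Ti}{Be}+0.458\pair{Al}{Be}+2.839\pair{Cu}{Be}.
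\end{eqnarray*}
Hence $|\eta_\oplus(y)|\le1.80\times10^{-11}$ and $|\eta_\Hor(y)|\le2.11\times10^{-11}$. By (\ref{key}), $\kappa\,\ba[c]\cdot\ba[y]=\eta_\Hor(y)-\eta_\oplus(y)$. So (\ref{ladder}) applies with $E=1.8\times10^{-10}$ and $B=1.8\times10^{-6}$, and
\begin{equation}
|\ba[c]|<1.5\times10^{-5}.
\label{c}
\end{equation}

The third contrast is $v={\rm Pb}-{\rm Cu}$, for which
\begin{eqnarray*}
v&=&0.779\,({\rm U}-\Hor)-0.203\,c-0.0151\,s\\
 &=&-3.148\pair{Ti}{Be}-1.667\pair{Al}{Be}+4.185\pair{Cu}{Be}.
\end{eqnarray*}
The second line gives $|\eta_\Hor(v)|\le3.1\times10^{-11}$. By (\ref{key}), $\ba[{\rm U}-\Hor]\cdot\ba[v]=\eta_{\rm U}(v)-\eta_\Hor(v)$. Applying (\ref{ladder}) to the first line, with $E=5.64\times10^{-9}$ and $B=3.4\times10^{-6}$, yields
\begin{equation}
|\ba[v]|<7.7\times10^{-5}.
\label{v}
\end{equation}

The vectors $s$, $c$ and $v$ form a basis, and inverting it gives
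\begin{eqnarray*}
10^{-3}\bd_1&=&0.0005\,\ba[s]+0.4235\,\ba[c]-0.2483\,\ba[v],\\
10^{-3}\bd_2&=&-0.1143\,\ba[s]+0.7355\,\ba[c]+0.2760\,\ba[v],\\
10^{-3}\bd_3&=&0.9216\,\ba[s]-9.911\,\ba[c]+4.964\,\ba[v].
\end{eqnarray*}
The triangle inequality and (\ref{s})--(\ref{v}) now give (\ref{R1}).

These limits are within a factor of two of the best that the nine inequalities allow. The vector orthogonal to $s$ and $c$ is
\begin{equation}
\nu=(-0.0500,\;0.0556,\;1).
\label{nu}
\end{equation}
Use it in (\ref{blind}) with $\lambda=0.37$, so that $(d_1,d_2,d_3)=(-0.0185,\,0.0206,\,0.37)$. The Sun, core and mantle are all neutral, and the first eight entries of table~\ref{tab-data} vanish. Since $\nu\cdot({\rm U}-\Hor)=2.59\times10^{-4}$ and $\nu\cdot v=2.01\times10^{-4}$, the ninth has magnitude $7.1\times10^{-9}$, which is also allowed.

In the two-charge model only the first two coordinates of each contrast matter, and the uranium experiment is not needed. The expansions become
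\begin{eqnarray*}
s=-19.48\pair{Ti}{Be}+31.35\pair{Al}{Be},\\
s=5.448\pair{Ti}{Be}-2.764\pair{Pt}{Al},\\
c=0.422\pair{Pt}{Ti}+0.0868\,s,\\
{\rm Pt}-{\rm Ti}=8.02\pair{Ti}{Be}-10.34\pair{Al}{Be}.
\end{eqnarray*}
The first two give $|\eta_\Hor(s)|\le1.80\times10^{-11}$ and $|\eta_\odot(s)|\le0.99\times10^{-11}$, so $|\ba[s]|<5.3\times10^{-6}$. The fourth gives $|\eta_\Hor({\rm Pt}-{\rm Ti})|\le6.55\times10^{-12}$. Combining this with MICROSCOPE through (\ref{key}), we apply (\ref{ladder}) to the third line with $E=1.26\times10^{-11}$ and $B=4.7\times10^{-7}$. The result is $|\ba[c]|<3.8\times10^{-6}$. Finally,
\[
\bd_1=46.6\,\ba[s]-72.2\,\ba[c],\qquad \bd_2=-165.5\,\ba[s]+1286\,\ba[c],
\]
which gives (\ref{R2}).

The torsion-balance test toward the Sun has recently been improved fourfold \cite{ross}. This has little effect here. Setting all the solar bounds to zero would change (\ref{R1}) by less than 2\% and (\ref{R2}) by no more than about 10\%.

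\section{Mission design and projected limits}

STEP can observe three attractors at once with the same test masses, because their signals fall at different frequencies. We take the design of \cite{step}: a six-month mission in a circular dawn--dusk orbit at 550~km, with four accelerometers comparing Be, Nb and Pt-Ir. The sun-synchronous inclination is $I=97.6^\circ$, the local gravity is $g=8.3$~m~s$^{-2}$, and $(R/r)^2=0.8475$.

For a test pair of contrast $t$, write $\eta_c(t)=\ba[c]\cdot\ba[t]$ and $K=J_2\eta_\oplus-j\eta_c$. By (\ref{quad}), the differential acceleration of the pair derives from the potential
\[
-\frac{GM}{r}\left[\eta_\oplus-K\,(R/r)^2P_2(\sin\varphi)\right].
\]
Along the orbit $\sin\varphi=\sin I\sin u$, where $u$ is the angle from the ascending node. Therefore $P_2=\frac34\sin^2I\,(1-\cos2u)-\frac12$. The radial component of the acceleration is $-g[\eta_\oplus-3K(R/r)^2P_2]$, and the along-track component is $-gK(R/r)^2\,\rmd P_2/\rmd u$. Written as a complex number in the orbit plane, the acceleration is
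\begin{equation}
\Delta a=-g\left[(\eta_\oplus-0.602K)\,\rme^{\rmi u}+1.561K\,\rme^{3\rmi u}+0.312K\,\rme^{-\rmi u}\right].
\label{lines}
\end{equation}
The three numerical coefficients are $(R/r)^2$ times $\frac94\sin^2I-\frac32$, $\frac{15}{8}\sin^2I$ and $\frac38\sin^2I$.

Let $\Omega$ be the orbital rate, and let the sensitive axes turn in the orbit plane at rate $\omega$. A term $\rme^{\rmi ku}$ then appears at frequency $|k\Omega-\omega|$, and the Sun and Moon appear near $|\omega|$. For example, take $\omega=-3\Omega/2$, which is within the planned range. The usual EP line is at $5\Omega/2$, the core line ($k=3$) is at $9\Omega/2$, and the solar line is at $3\Omega/2$. The lunar signal is distinguished from the solar one by its monthly modulation. Orbit-synchronous disturbances and the principal gravity-gradient lines, at $|k\Omega-2\omega|$, fall on integer multiples of $\Omega$.

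Only the part of the Sun's field in the orbit plane is sensed, but the seasons keep this part from being small. Let $\vartheta$ be the solar declination and $\vartheta_0=\pm7.6^\circ$ that of the sunward orbit normal. The in-plane fraction is at least $|\sin(\vartheta-\vartheta_0)|$. Because $|\vartheta-\vartheta_0|<32^\circ$, this is at least $0.96\,|\sin\vartheta-\sin\vartheta_0|$. Now $\sin\vartheta=0.398\sin\ell$, where $\ell$ is the solar longitude. Over any half-year the mean of $\sin^2\ell$ is $1/2$, and the mean of $\sin\ell$ is at most $2/\pi$ in magnitude. Hence
\[
\langle(\sin\vartheta-\sin\vartheta_0)^2\rangle\ge0.0792-0.0670+0.0175=0.0297 .
\]
The solar field exceeds $5.7\times10^{-3}$~m~s$^{-2}$, so its in-plane part has a root-mean-square value above $9\times10^{-4}$~m~s$^{-2}$.

We now make one assumption about the instrument. \emph{For each pair, a null result bounds the amplitudes of the core and solar signals, as well as that of the usual line, by $10^{-18}g$.} For the slowly varying solar signal, the amplitude is meant in the root-mean-square sense. The assumption holds for random errors if the noise level is no higher at these frequencies than at the usual one. We have not established it for systematic errors. In particular, solar heating acts at the frequency of the solar line. The limits below scale as the square root of the assumed error.

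Under this assumption (\ref{lines}) gives $|K|\le0.641\times10^{-18}$. For every pair flown it follows that
\begin{equation}
|\eta_\oplus|\le1.4\times10^{-18},\quad |\eta_c|\le2.6\times10^{-15},\quad |\eta_\odot|\le9.3\times10^{-15}.
\label{null}
\end{equation}
Put $p=\oplus-\odot$. By (\ref{key}), each flown contrast $t$ then satisfies $|\ba[p]\cdot\ba[t]|<10^{-14}$.

In the two-charge model the baseline materials span the charge plane:
\begin{eqnarray*}
p&=&3.837\pair{Nb}{Be}-7.861\pair{Pt}{Nb},\\
c&=&0.389\pair{Nb}{Be}-0.002\pair{Pt}{Nb}.
\end{eqnarray*}
The Nb--Be contrast is almost parallel to the core--mantle one, so the core line of that accelerometer measures a sum of squares nearly by itself. Summing absolute coefficients gives $|\ba[p]|^2<11.7\times10^{-14}$ and $|\ba[c]|^2\le0.391\times2.6\times10^{-15}$. Thus $|\ba[p]|<3.5\times10^{-7}$ and $|\ba[c]|<3.2\times10^{-8}$. From table~\ref{tab-charges},
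\begin{eqnarray}
\bd_1+0.0500\,\bd_3&=&46.6\,\ba[p]-62.0\,\ba[c],\nonumber\\
\bd_2-0.0556\,\bd_3&=&-165.5\,\ba[p]+1250\,\ba[c].\label{inv}
\end{eqnarray}
Setting $\bd_3=0$ gives (\ref{R3}).

This result is also close to optimal. One field with $\alpha_\oplus=0$ and $(d_1,d_2)=(-1.2,\,4.3)\times10^{-5}$ has $|\alpha[p]|=2.6\times10^{-7}$ and $|\alpha[c]|<10^{-9}$. It has $|\alpha[t]|<3.5\times10^{-8}$ for all three contrasts among Be, Nb and Pt, and so it satisfies (\ref{null}). No analysis of those inequalities can improve either limit in (\ref{R3}) by a factor of 2.5.

The Moon offers an alternative that does not use the shape of the core. Its field is $3.3\times10^{-5}$~m~s$^{-2}$, and on average at least half of its square lies in the orbit plane. The same assumed accuracy then bounds its E\"otv\"os parameter by $3.6\times10^{-13}$. If the Moon has mantle composition \cite{dd}, its contrast with the Earth is $fc$. Equation~(\ref{key}) gives $|\eta_c|\le1.11\times10^{-12}$, and so $|\ba[c]|<6.6\times10^{-7}$. The two-charge limits become $|\bd_1|<5.8\times10^{-5}$ and $|\bd_2|<8.9\times10^{-4}$, still more than six times better than (\ref{R2}).

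When $\bd_3$ is free, three materials are not enough, since their contrasts span only a plane. The general case for spanning charge space is well known \cite{dam,step}. Here it can be met by adding silicon and arranging the four accelerometers in the ring Be--Si, Si--Nb, Nb--Pt, Pt--Be. The four signals must still sum to zero, so the cyclic check on systematic errors is retained. In all three coordinates,
\begin{eqnarray*}
p&=&2.08\pair{Be}{Si}+16.07\pair{Nb}{Si}-16.35\pair{Pt}{Nb},\\
c&=&-0.093\pair{Be}{Si}+1.000\pair{Nb}{Si}-0.426\pair{Pt}{Nb}.
\end{eqnarray*}
The absolute coefficients sum to 34.5 and 1.52, so (\ref{null}) implies
\begin{equation}
|\ba[p]|<5.9\times10^{-7},\qquad |\ba[c]|<6.3\times10^{-8}.
\label{R4}
\end{equation}
These improve on the present limits, which follow from (\ref{s}), (\ref{c}) and $p=s-\kappa c$, by factors of about 40 and 240. They bound the two combinations in (\ref{inv}) by $3.2\times10^{-5}$ and $1.8\times10^{-4}$, for any number of fields and any values of their five couplings.

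The remaining direction, (\ref{nu}), is out of reach. Along it the Sun, core, mantle and Moon can all be neutral, so no accuracy in these signals constrains it. The oceans offer no dependable help. Water has $\nu\cdot({\rm H_2O}-\oplus)=1.4\times10^{-5}$, about one twentieth of the value for uranium, and this small number is a difference of terms too uncertain to fix its sign. The claim of \cite{step} that a null result constrains \emph{any} coupling therefore needs this one exception. Reducing it calls for a heavy-element attractor, as in \cite{smi}.

All our numbers depend on the charges (\ref{charges}) and on the two-component Earth. Damour and Donoghue estimate a 30\% uncertainty in their binding terms, and regard them as most reliable for heavy nuclei. The real core and mantle differ somewhat less than iron and silica do, and the crust and oceans contribute to $\Hor$ and to the core line. We have not propagated these model errors. A more detailed model would change the coefficients in the expansions, while (\ref{key}) and (\ref{ladder}) would apply unchanged. Vector fields and screened scalars lie outside the argument.

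Within this framework, existing experiments already bound each of the three composition-dependent couplings with no assumption about cancellations. STEP could tighten two of the three directions by one to two orders of magnitude or more. To secure that gain, the core and solar lines should be included in its error budget alongside the main signal.

\end{document}
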